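\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\eb{\varepsilon}
\def\Dt{\partial_t}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\sgn{\operatorname{sgn}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[The dissipativity threshold]{The dissipativity threshold for a wave equation with sign changing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Li, Sun and Zelik proved that the wave equation with a nonlinearity $f(u)\sim u|u|^p$ and a sign changing dissipation rate $\gamma(t)$ is dissipative if the mean of $\gamma_+$ exceeds $\frac{2(p+2)}{p+4}$ times the mean of $\gamma_-$. They conjectured that a positive mean of $\gamma$ is not enough. It is shown here that their constant is optimal for every $p>0$. For any ratio of the means between one and this constant, we construct a smooth periodic $\gamma$ and a nonlinearity from their class for which the equation on a torus has non-decaying solutions of arbitrarily large energy. For the Dirichlet problem, the same constant is the threshold for a dissipative estimate that is uniform with respect to the domain. The construction is based on repeated capture into resonance.
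\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{wave}
\Dt^2u+\gamma(t)\Dt u-\Delta_xu+f(u)=g,
\end{equation}
where the dissipation rate $\gamma$ takes both signs, $g\in L^2$, and
\begin{equation}\label{f}
f(u)=u|u|^p+f_0(u),\quad f_0\in C^1,\quad f_0(0)=0,\quad \lim_{|u|\to\infty}\frac{f_0'(u)}{|u|^p}=0
\end{equation}
for some $p>0$. We measure solutions by the energy
$$
\E_u(t):=\tfrac12\|\Dt u\|_{L^2}^2+\tfrac12\|\nabla_xu\|^2_{L^2}+\tfrac1{p+2}\|u\|^{p+2}_{L^{p+2}}
$$
and call the equation \emph{dissipative} if it has a bounded absorbing set in the energy space. We write $\gamma_\pm=\max\{\pm\gamma,0\}$ and denote mean values by $\<\cdot\>$.

For linear equations, an oscillating dissipation rate can produce parametric resonance, see e.g.\ \cite[Section 2]{CLSZ} and \cite{GG}. A superlinear term suppresses this effect, since the internal frequency grows with the energy. Chang, Li, Sun and Zelik \cite[Theorems 1.2 and 3.6]{CLSZ} used this to prove the dissipativity of the Dirichlet problem for \eqref{wave} in bounded three-dimensional domains for $0<p\le4$. For periodic $\gamma$ their condition reads
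\begin{equation}\label{cond}
\<\gamma_+\>>\sigma\<\gamma_-\>,\qquad \sigma:=\frac{2(p+2)}{p+4}\in(1,2).
\end{equation}
Their proof applies to periodic and Neumann boundary conditions as well. For the corresponding ODE they showed that $\<\gamma\>>0$ already suffices, that is, $\sigma$ can be replaced by $1$. In \cite[Remark 2.5]{CLSZ} they conjectured that this fails for the PDE and that \eqref{cond} is the right condition, and noted that they had no example. To our knowledge, no example with $\<\gamma\>>0$ has been found since.

Our main result closes the gap between $1$ and $\sigma$.

\begin{theorem}\label{main}
Let $p>0$ and $0<b<a<\sigma b$. There exist a smooth periodic $\gamma$ with $\<\gamma_+\>=a$, $\<\gamma_-\>=b$, and an odd increasing $f$ of the form \eqref{f}, with
$$
f_0\in C^\infty(\R),\qquad |f_0'(u)|\le C|u|^{p_0}\ \text{ for some }p_0<p,
$$
such that equation \eqref{wave} on $\T^3=(\R/2\pi\mathbb Z)^3$ with $g=0$ has solutions $u_n$ satisfying
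\begin{equation}\label{nodecay}
E_n\le\E_{u_n}(t)\le CE_n\quad\text{for all }t\ge0,\qquad E_n\to\infty.
\end{equation}
In particular, the equation is not dissipative. With the same $f$, this remains true for every smooth dissipation rate of the same period that is uniformly close enough to $\gamma$.
\end{theorem}

The solutions $u_n$ are bounded, depend only on $t$ and $x_1$, and are even in $x_1$. So the theorem holds in any dimension, and also for the Neumann problem in any cylinder $(0,\pi)\times D$.

The sufficient condition of \cite{CLSZ} thus becomes a criterion. Below, solutions in three dimensions are Shatah--Struwe solutions, that is, energy solutions belonging to $L^4_{loc}(L^{12})$. For $p\le4$ they are globally well posed and satisfy the energy identity, see \cite{BLP,SZ} and \cite[Proposition 3.3]{CLSZ}.

\begin{cor}\label{crit}
Let $0<p\le4$, $a>b>0$ and $a\ne\sigma b$. Let $\gamma$ range over the locally integrable periodic functions with $\<\gamma_+\>=a$, $\<\gamma_-\>=b$, and let $f$ range over the class \eqref{f}. The following are equivalent.

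1) $a>\sigma b$.

2) For all such $\gamma$, $f$ and all $g$, equation \eqref{wave} on $\T^3$ is dissipative.

3) For all such $\gamma$ and $f$ there are $C,\alpha>0$ such that, in every smooth bounded domain $\Omega\subset\R^3$, the solutions of the Dirichlet problem satisfy
$$
\E_u(t)\le C\E_u(t_0)e^{-\alpha(t-t_0)}+C_{\Omega,g},\qquad t\ge t_0.
$$
\end{cor}

The case $a\le b$ is elementary: the period map of the spatially constant solutions does not contract area, so there is no absorbing set on $\T^3$.

These results do not prove the conjecture of \cite{CLSZ} in its literal form, which concerns $f_0=0$ and the Dirichlet problem in a fixed domain. That case and the borderline $a=\sigma b$ remain open.

The proof makes a solution switch between two states with different ratios of kinetic to total energy. This scenario was suggested in \cite{CLSZ}. For finite-dimensional Hamiltonian systems, switching of this kind is the acceleration mechanism of Gelfreich and Turaev \cite{GT}; see also \cite{TWZ} for an oscillator coupled to a wave. Instead of assuming chaotic dynamics, we produce the switching by capture into resonance, described by the classical pendulum with a torque, see Neishtadt \cite{N}. Creating resonances by small changes of a superlinear potential at large amplitudes goes back to Littlewood \cite{L}. The solutions are selected by a connectedness argument in the spirit of Wa\.zewski \cite{W}.

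Section \ref{s2} recalls the dissipative estimate and constructs the limit cycle which our solutions follow. The averaged equations are derived in Section \ref{s3}, and the dynamics near a resonance is studied in Section \ref{s4}. The main results are proved in Section \ref{s5}.

\section{Preliminaries and heuristics}\label{s2}

\subsection{The dissipative estimate}
We repeat the argument of \cite[Theorem 3.6]{CLSZ} in order to see how the constants depend on the domain.

\begin{prop}\label{diss}
Let a periodic $\gamma\in L^1_{loc}$ satisfy \eqref{cond}. There are $C,\alpha>0$, depending only on $\gamma$ and $f$, such that the solutions of the periodic or Dirichlet problem satisfy
$$
\E_u(t)\le C\E_u(t_0)e^{-\alpha(t-t_0)}+C(|\Omega|+\|g\|_{L^2}^2).
$$
\end{prop}
\begin{proof}
Take a smooth periodic $\bar\gamma$ with $\<|\gamma-\bar\gamma|\>\le\eb$, and put
$$
\zeta=\tfrac12\bar\gamma_+-\tfrac2{p+4}\bar\gamma_-,\qquad
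\mathcal L=\E_u+(F_0(u),1)-(g,u)+\zeta(\Dt u,u),
$$
where $F_0$ is the primitive of $f_0$. Then
\begin{multline*}
\dot{\mathcal L}=-(\gamma-\zeta)\|\Dt u\|^2_{L^2}-\zeta\big(\|\nabla_xu\|^2_{L^2}+\|u\|_{L^{p+2}}^{p+2}\big)\\
+(\dot\zeta-\gamma\zeta)(\Dt u,u)+\zeta(g-f_0(u),u).
\end{multline*}
The first two terms add up to at most $(-\bar\gamma_++\sigma\bar\gamma_-+2|\gamma-\bar\gamma|)\E_u$. Let $\Theta=|\Omega|+\|g\|_{L^2}^2$. Since $p>0$, the pointwise Young inequality bounds $|\mathcal L-\E_u|$ by $\eb\E_u+C_\eb\Theta$, and the last two terms by $1+|\gamma|$ times this quantity. Hence
$$
\dot{\mathcal L}+\beta_\eb(t)\mathcal L\le C_\eb(1+|\gamma|)\Theta,
$$
where $\beta_\eb$ is periodic and $\<\beta_\eb\>\to\<\gamma_+-\sigma\gamma_-\>$ as $\eb\to0$. The Gronwall lemma finishes the proof.
\end{proof}

\subsection{The mechanism}
Let $F(y)=|y|^{p+2}/(p+2)$. The solutions of $y''+y|y|^p=0$ with energy $h=\frac12(y')^2+F(y)$ have the form $y=Y(h,\theta)$, $y'=V(h,\theta)$, where $\theta'=\omega(h)$. Here $Y$ is even and $2\pi$-periodic in $\theta$ and decreases on $(0,\pi)$. With $\varkappa=\frac p{2(p+2)}$, homogeneity and the virial identity give
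\begin{equation}\label{osc}
\begin{gathered}
Y(h,\theta)=h^{\frac1{p+2}}Y(1,\theta),\qquad \omega(h)=\omega(1)h^\varkappa,\\
\<V^2\>_\theta=\sigma h,\qquad \mu(h):=\tfrac{p+1}2\<|Y|^p\>_\theta=c_p\,\omega(h)^2 .
\end{gathered}
\end{equation}

The following picture is heuristic and only motivates the next definition. Consider a spatially constant oscillation of energy $h$ together with a short standing wave of energy $R$. At high energies, averaging gives $\dot h=-\sigma\gamma h$ and $\dot R=-\gamma R$. If the two motions are locked in a resonance, then $h$ stays constant, and the wave absorbs whatever the oscillation gains or loses. Using two resonant levels, one can keep most of the energy in the oscillation while $\gamma<0$ and in the wave while $\gamma>0$.

\subsection{The limit cycle}
Let $h_1=1$ and $h_2>1$ be the two levels, and let $\omega_k=\omega(h_k)$. Fix an even function $0\le\chi\in C_0^\infty(\R)$, $\chi\not\equiv0$, supported in $\{\frac14<F<\frac12\}$, and set
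\begin{equation}\label{nu}
\nu_k(R):=\frac1\pi\int_0^{2\pi}\chi(Y)\,J_1^2\big(2\sqrt R/V\big)\Big|_{h=h_k}d\theta ,\qquad k=1,2,
\end{equation}
where $J_1$ is the Bessel function. Its zeros are isolated, so $\nu_k(R)>0$ for $R>0$.

\begin{Def}
Let $\gamma$ be smooth and $\Pi$-periodic, with $\<\gamma\>>0$. A \emph{cycle} consists of times $T_1<T_1'<T_2<T_2'<T_1+\Pi$ and Lipschitz $\Pi$-periodic functions $h^0,R^0$ such that:

a) $\frac d{dt}(h^0+R^0)=-\gamma(\sigma h^0+R^0)$;

b) $\dot h^0=-\sigma\gamma h^0$ on the \emph{flights} $[T_1,T_1']$ and $[T_2,T_2']$, with $\gamma<0$ on the first flight and $\gamma>0$ on the second;

c) $h^0=h_2$ on the \emph{hold} $[T_1',T_2]$, and $h^0=h_1$ on the \emph{hold} $[T_2',T_1+\Pi]$.

Given a compact interval $\mathcal J\subset(0,\infty)$ and $\rho\in(0,1)$, the cycle is \emph{admissible} if:

(C1) $R^0$ takes values in the interior of $\mathcal J$;

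(C2) $\sigma h_k|\gamma|<\nu_k(R^0)$ on the hold at level $k$, and $\sigma h_k|\gamma|>(1-\rho)\nu_k(R^0)$ at both of its endpoints;

(C3) $\bar\omega_1<\bar\omega_2$, where $\bar\omega_k:=\int_{T_k}^{T_k'}\omega(h^0)^2dt\big/\int_{T_k}^{T_k'}\omega(h^0)\,dt$.
\end{Def}

\begin{lemma}\label{cycle}
Let $1<a/b<\sigma$. There are $h_2$ and $\mathcal J$ such that, for every $\rho$, some smooth periodic $\gamma$ with $\<\gamma_+\>/\<\gamma_-\>=a/b$ has an admissible cycle. The same $h_2,\mathcal J,\rho$ work for all smooth functions of the same period that are uniformly close to $\gamma$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a primitive of $\gamma$. Then $R^0e^\Gamma$ is constant on flights and $(R^0+\sigma h_k)e^\Gamma$ is constant on holds. We first prescribe the path of $\Gamma$. It decreases by $L$ on the first flight, so $h_2=e^{\sigma L}$. On the next hold it decreases by $1+d$ and then increases by $d$. It increases by $L$ on the second flight. On the last hold it increases by $L'+\frac14$ and then decreases by $\frac14$.

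Starting from $R^0(T_1)=1$, the function $R^0$ returns to this value if
$$
(1+\sigma)e^{L'}=e+\sigma+\sigma(e-1)e^{(\sigma-1)L}.
$$
It stays positive, since $(1+\sigma)e^{-1/4}>\sigma$. We have $L'=(\sigma-1)L+O(1)$ and
$$
\frac{\<\gamma_+\>}{\<\gamma_-\>}=\frac{L+L'+d+\frac14}{L+1+d+\frac14}.
$$
For $d=0$ this ratio tends to $\sigma$ as $L\to\infty$, and for fixed $L$ it tends to $1$ as $d\to\infty$. So it equals $a/b$ for some $L,d>0$. This determines $h_2$ and the range of $R^0$, and we fix $\mathcal J$.

The speed $|\gamma|$ along the path is still free. We choose it to satisfy (C2) at the four endpoints, and small enough inside the holds. To obtain (C3), we let the first flight spend most of its time near $h_1$, and the second one near $h_2$.

For a perturbed $\gamma$, keep $T_1,T_2$, determine $T_k'$ and $h^0$ from b), c), and take the periodic solution of the linear equation a). These objects depend continuously on $\gamma$, and all the required inequalities are strict.
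\end{proof}

\section{Scaling and averaging}\label{s3}

\subsection{The scaled problem}
For a large real number $K$ put
$$
\beta=\tfrac12\min\{p,1\},\quad r=K^{\frac1{2+\beta}},\quad \eta=r^{-\beta},\quad \eb=\frac\eta r=\frac rK,\quad A=\eb^{-2/p}.
$$
Let $m_k$ be an even integer nearest to $2r/\omega_k$. Define $\hat h_k=h_k+O(1/r)$ and $\hat\omega_k$ by $\hat\omega_k=\omega(\hat h_k)=2r/m_k$. Let $\vartheta_k(v)\in(0,\pi)$ solve $Y(\hat h_k,\vartheta_k(v))=v$, and set
\begin{equation}\label{W}
W(v):=\frac\eb r\,\chi(v)\sum_{k=1}^2\cos\big(m_k\vartheta_k(v)\big).
\end{equation}
This function is smooth and even, $|W'|\le C\eb$ and $|W''|\le C\eta$.

We look for solutions $u=Av(\tau,\xi)$, where $\tau=t/\eb$, $\xi=Kx_1$, and $v$ is even and $2\pi$-periodic in $\xi$. The scaled equation will be
\begin{equation}\label{scaled}
\partial_\tau^2v+\eb\gamma(t)\partial_\tau v-r^2\partial_\xi^2v+v|v|^p+W'(v)+\tilde f(v)=0,
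\end{equation}
where $\tilde f$ is any smooth function with $|\tilde f|\le\eb^2$. This one-dimensional problem is globally well posed in $H^1\times L^2$. From now on, a prime on a function of time means $d/d\tau$.

Write $v=y+w$, where $y=\<v\>_\xi$ and $w=\sum_{j\ge1}\sqrt2\,w_j\cos j\xi$. We describe $(y,y')$ by $(h,\theta)$, and $(w,w')$ by the sequence $z\in l^2$,
$$
z_j=e^{-ijr\tau}(jrw_j-iw_j').
$$
Then $rw=Z(z;r\tau,\xi)$, where
$$
Z(z;s,\xi):=\sum_{j\ge1}\frac{\sqrt2}j\re(z_je^{ijs})\cos j\xi,\qquad \|Z\|_{L^\infty}\le C\|z\| .
$$
We also use
\begin{gather*}
R=\tfrac12\|z\|^2,\qquad G=\tfrac12\sum_j(1-j^{-2})|z_j|^2,\qquad\psi=\arg z_1,\\
q_k=r(h-\hat h_k),\qquad \Phi_k=m_k\theta-2r\tau .
\end{gather*}
Thus $R$ is the energy of the wave, $G$ measures its higher harmonics, and $q_k$ is the detuning from the $k$th resonance. Angles are always lifted continuously to $\R$. We work in the region
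\begin{equation}\label{region}
\tfrac34\le h\le2h_2,\qquad R\in\mathcal J .
\end{equation}
The symbol $o(1)$ refers to $K\to\infty$ with all other constants fixed. It is uniform with respect to time, to $\tilde f$ and to the solution.

Theorem \ref{main} will follow from the next statement, proved in Section \ref{s5}.

\begin{prop}\label{key}
Let $\gamma$ have an admissible cycle, with $\rho$ given by Lemma \ref{drift} below. Then, for all large $K$ and every $\tilde f$, equation \eqref{scaled} has a solution satisfying \eqref{region} for all $t\ge0$.
\end{prop}

\subsection{The resonant interaction}
With $Y,V$ taken at $h=h_k$, define
\begin{gather*}
\A_k(z;q,\theta_0):=\frac1\pi\int_{\theta_0}^{\theta_0+2\pi}\chi(Y)\,\big\<e^{2is+2iZ(z;s,\xi)/V}\big\>_{s,\xi}\,e^{iqB(\theta)}\,d\theta,\\
B(\theta):=\frac2{h_k\omega_k}\Big(\varkappa(\theta-\theta_0)+\frac Y{(p+2)\partial_\theta Y}\Big).
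\end{gather*}
For $q=0$ the integral does not depend on $\theta_0$, and we denote it by $\A_k(z)$. A direct computation gives $\partial_\theta B=2/(\omega_kV^2)>0$.

The function $\A_k$ is smooth in $z\in l^2$. Its $z$-derivatives, as well as the $l^2$-norms of $(j\partial_{z_j}\A_k)_j$ and $(j\partial_{\bar z_j}\A_k)_j$, are bounded on bounded sets, uniformly in $q,\theta_0$. The rotation $z_j\mapsto e^{ijs}z_j$ multiplies $\A_k$ by $e^{-2is}$.

If $G=0$, then $Z=\sqrt R\,[\cos(s+\psi+\xi)+\cos(s+\psi-\xi)]$. The mean over $s,\xi$ then factorizes and equals $-e^{-2i\psi}J_1^2(2\sqrt R/V)$. In particular,
\begin{equation}\label{single}
\A_k(z)=-e^{-2i\psi}\nu_k(R)+O(\sqrt G).
\end{equation}

\begin{lemma}\label{avg}
In the region \eqref{region},
\begin{equation}\label{crude}
h'=O(\eb),\qquad\theta'=\omega(h)+O(\eb),\qquad\|z'\|=O(1/r).
\end{equation}
The increments over an interval $[\tau_0,\tau_0+\tau_*]$, where $\tau_*=2\pi/\omega(h(\tau_0))$, are
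\begin{equation}\label{incr}
\begin{aligned}
\Delta h&=\eb\tau_*\big(-\sigma\gamma h+\mathcal F\big)+o(\eb),\\
\Delta z_j&=\tau_*\Big(\frac{i\mu(h)}{jr}z_j-\frac{\eb\gamma}2z_j+\eb X_j\Big)+o(\eb).
\end{aligned}
\end{equation}
The right-hand sides are evaluated at $\tau_0$, and the last error is measured in $l^2$. The quantities $\mathcal F$ and $\|X\|$ are bounded and have the following properties.

a) If $|q_k|$ is bounded by a fixed constant, one can take
$$
\mathcal F=\im\big(e^{i\Phi_k}\A_k(z;q_k,\theta)\big),\qquad X_j=ij\,\partial_{\bar z_j}\re\big(e^{i\Phi_k}\A_k(z;q_k,\theta)\big).
$$

b) $|\mathcal F|+\|X\|\to0$ when $K\to\infty$ and $\min_k|q_k|\to\infty$.
\end{lemma}
\begin{proof}
The function $|v|^p$ is locally H\"older continuous with exponent $2\beta$, and $w=O(1/r)$ has zero mean. Since $r^{-1-2\beta}=o(\eb)$, we get, uniformly in $\xi$,
\begin{align*}
y''+y|y|^p&=-\eb\gamma y'-\<W'(v)\>_\xi+o(\eb),\\
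w''-r^2\partial_\xi^2w&=-\eb\gamma w'-(p+1)|y|^pw-W'(v)+\<W'(v)\>_\xi+o(\eb).
\end{align*}
Moreover, $h'$ equals $y'$ times the first right-hand side, and $z_j'$ equals $-ie^{-ijr\tau}$ times the $j$th Fourier coefficient of the second one. This gives \eqref{crude}. So, on the interval considered, $y$ is $O(\eb)$-close to the unperturbed oscillation and $z$ is constant up to $O(1/r)$.

The damping terms average to $-\eb\sigma\gamma h$ and $-\eb\gamma z_j/2$. The term $(p+1)|y|^pw$ contributes
$$
\frac{i(p+1)|y|^p}{2jr}\big(z_j+e^{-2ijr\tau}\bar z_j\big)
$$
to $z_j'$. Freezing $z$ costs $O(r^{-2})$ in $l^2$. Replacing $y$ by the unperturbed oscillation and dropping the oscillating summand cost $O(r^{-1-2\beta})$, by H\"older continuity. Both errors are $o(\eb)$, and the term with $\mu(h)$ remains.

It remains to treat $W'$. With $\ell_k=m_k\vartheta_k'/r$,
\begin{equation}\label{Wexp}
W'(v)=-\eb\sum_k\chi(y)\ell_k(y)\sin\big(m_k\vartheta_k(y)+\ell_k(y)Z\big)+O(\eb/r).
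\end{equation}
As $m_k\eb=O(\eta)$, we may again freeze $z$ and use the unperturbed $y$. The sum is $O(\eb)$ in $H^1_\xi$, so the tails in $j$ are uniformly small, and it suffices to consider each coefficient separately. This leads to integrals
$$
\eb\int \mathcal G(\tau,r\tau)\,e^{\pm im_k\vartheta_k(y(\tau))}\,d\tau ,
$$
where $\mathcal G(\tau,s)$ is uniformly $C^1$ in $\tau$, and periodic and uniformly H\"older in $s$. Using Fej\'er sums in $s$, we reduce them to finitely many oscillatory integrals whose phases have the derivatives
$$
r\Big(\pm2\sqrt{\frac{h-F(y)}{\hat h_k-F(y)}}-l\Big),\qquad l\in\mathbb Z .
$$
These derivatives are monotone during each passage through $\{\frac14<F(y)<\frac12\}$.

Take any sequence with $K\to\infty$ along which $h$ and $\theta(\tau_0)$ modulo $2\pi$ converge. If $\lim h\ne h_k$, the square root has a strictly monotone limit, so the modulus of the derivative tends to infinity almost everywhere. If $\lim h=h_k$, the same is true for $l\ne\pm2$. For $l=\pm2$ the modulus is then at least $c|q_k|$. By the van der Corput first derivative test, the contribution of the $k$th summand in \eqref{Wexp} is $o(\eb)$ when $|q_k|\to\infty$. This proves b).

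Let now $q_k$ be bounded. The other summand is negligible by the above. With the sign opposite to that of $V$, formulas \eqref{osc} give $\pm\ell_k(y)=2/V+o(1)$ and, modulo $2\pi$,
$$
\pm m_k\vartheta_k(y)=m_k\theta+\frac{2q_k}{h_k\omega_k}\frac Y{(p+2)\partial_\theta Y}+o(1)=\Phi_k(\tau_0)+q_kB(\theta)+2r\tau+o(1).
$$
Therefore
$$
W'(v)=-\frac{2\eb\chi(Y)}V\sin\Big(\Phi_k(\tau_0)+q_kB(\theta)+2s+\frac{2Z}V\Big)\Big|_{s=r\tau}+o(\eb)
$$
for this summand. Insert this into the equations for $h$ and $z_j$, and average over the fast variable $s$. Since $\partial_{\bar z_j}Z=\frac{\sqrt2}{2j}e^{-ijs}\cos j\xi$, we obtain a).
\end{proof}

For a real sequence with $|n_j|\le j$, let $D_{[n_j]}$ be the derivative along the rotations $z_j\mapsto e^{in_js}z_j$. In case a),
\begin{equation}\label{rot}
\re\sum_j\frac{n_j}j\,\bar z_jX_j=-\frac12\re\big(e^{i\Phi_k}D_{[n_j]}\A_k\big).
\end{equation}
For $n_j=j$ the right-hand side equals $-\mathcal F$. In case b) both $X$ and $\mathcal F$ are small. So $\re\sum\bar z_jX_j=-\mathcal F+o(1)$ throughout \eqref{region}.

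We write $\simeq$ for an equality which holds up to $o(1)$ after integration over any $t$-interval of length at most $2\Pi$. Summing \eqref{incr}, we get
\begin{equation}\label{balance}
\frac d{dt}(h+R)\simeq-\gamma(\sigma h+R).
\end{equation}
If $G$ is small, then $z_1$ is separated from zero, and $\Delta\psi=\tau_*\mu(h)/r+O(\eb)$. Hence
\begin{equation}\label{Psi}
r^2\frac{d\Psi}{dt}\simeq\mu(h),\qquad \Psi:=\psi/K .
\end{equation}
Finally, \eqref{incr} shows that $R$ and $G$ change by $o(1)$ on any $t$-interval of length $o(1)$.

\section{Capture into resonance and release}\label{s4}
In this section $k$ is fixed and often omitted, and $G$ is small. By \eqref{single}, we can write
$$
\A_k(z)=Ne^{i(\pi-2\psi+\alpha_k(z))},\qquad N=\nu_k(R)+O(\sqrt G),\quad\alpha_k=O(\sqrt G).
$$
Introduce the resonant phase, the torque and a constant by
$$
\phi_k:=\Phi_k+\pi-2\psi+\alpha_k,\qquad M:=-\sigma h_k\gamma(t),\qquad c_k:=2\varkappa/h_k .
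$$
By \eqref{crude}, $N'=O(1/r)$, $q'=O(\eta)$ and
\begin{equation}\label{phase}
\phi_k'=m_k(\omega(h)-\hat\omega_k)+O(\eta).
\end{equation}
For bounded $q$, this and \eqref{incr} give
\begin{equation}\label{step}
\phi'=c_kq+O(\eta),\qquad\Delta q=\eta\tau_*\big(M+\mathcal F+o(1)\big),\qquad\mathcal F=N\sin\phi+O(|q|).
\end{equation}

\subsection{Motion outside the resonant zone}
The following lemma excludes unwanted captures near the level $h_k$.

\begin{lemma}\label{drift}
There is $\rho\in(0,\frac14)$, depending only on $p,\chi,h_2,\mathcal J$, such that for every $\gamma$ there are $P_0,\delta_0,c>0$ with the following property. Fix $\Lambda$ and let $K$ be large. If, at a moment $\tau_0$,
$$
G\le\delta_0,\qquad P_0\sqrt\eta\le|q|\le\Lambda,\qquad|M|\ge(1-\rho)\nu_k(R),
$$
then, for some $\tau_1$ with $c\le\tau_1-\tau_0\le\eta^{-1/2}$,
$$
\big(q(\tau_1)-q(\tau_0)\big)\sgn M\ge c\eta(\tau_1-\tau_0).
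$$
\end{lemma}
\begin{proof}
Choose $c_0>0$ so that $2\pi c_kc_0/\omega_k\le1$ and the term $O(|q|)$ in \eqref{step} is at most $\nu_k/8$ for $|q|\le2c_0$.

Let $|q|\ge c_0$. If $G=0$, then $|\A_k(z;q,\theta_0)|$ is the modulus of the integral \eqref{nu} with the extra factor $e^{iqB}$. Since $\partial_\theta B>0$, it is strictly less than $\nu_k(R)$ and tends to zero as $|q|\to\infty$. By compactness, it is at most $(1-3\rho)\nu_k(R)$ for some $\rho\in(0,\frac14)$. For small $\delta_0$ we get $|\mathcal F|\le(1-2\rho)\nu_k(R)$, and one step of \eqref{step} proves the claim.

Let $P_0\sqrt\eta\le|q(\tau_0)|\le c_0$. Make $n=\lceil L/|q(\tau_0)|\rceil$ steps, where $L\ge1$. During these steps $N$ and $M$ change by $o(1)$, and
$$
\phi(\tau)=\phi(\tau_0)+c_kq(\tau_0)(\tau-\tau_0)+O(\eta n^2),\qquad\eta n^2\le4L^2/P_0^2 .
$$
Summing a geometric progression, we see that the average of $N\sin\phi$ over the steps is $O(1/L+L^2/P_0^2)+o(1)$. Take $L$ large, and then $P_0$ large. The average of $\mathcal F$ is then at most $\nu_k/2$ in modulus, whereas $|M|\ge3\nu_k/4$. The claim follows.
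\end{proof}

\subsection{The pendulum}
From now on $\gamma$ has an admissible cycle, and we assume that
\begin{equation}\label{tube}
|h-h^0(t)|+|R-R^0(t)|+G\le\delta_0 .
\end{equation}
We decrease $\delta_0$ so that \eqref{tube} implies \eqref{region} and, by (C2), the following two facts. For $t$ within $\delta_0$ of the hold at level $k$, the pair $(M,N)$ lies in a compact subset of $\{|M|<N\}$. For $t$ within $\delta_0$ of an endpoint of this hold, $|M|\ge(1-\rho)\nu_k(R)$.

Put $\hat\tau=\sqrt\eta\,\tau$ and
$$
P(\tau):=\eta^{-1/4}\int_\tau^{\tau+\eta^{-1/4}}q\,d\tau_1=\eta^{-1/2}q(\tau)+O(\eta^{1/4}).
$$
While $P$ is bounded, $\phi$ changes by $o(1)$ over the window of integration, which contains a large number of steps. So \eqref{step} gives the pointwise equations
\begin{equation}\label{pend}
\frac{d\phi}{d\hat\tau}=c_kP+o(1),\qquad\frac{dP}{d\hat\tau}=M+N\sin\phi+o(1).
\end{equation}
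The $\hat\tau$-derivatives of $M$ and $N$ are $o(1)$. Consequently, on bounded $\hat\tau$-intervals the solution is $o(1)$-close to an orbit of the pendulum with frozen $M,N$. Such intervals have length $o(1)$ in $t$. The frozen pendulum has the potential $\mathcal U(\phi)=N\cos\phi-M\phi$ and the saddles
$$
\phi=\phi^*+2\pi n,\qquad\phi^*=-\arcsin(M/N).
$$

Near the $n$th saddle use the coordinates
$$
\zeta_\pm=P\pm\lambda(\phi-\phi^*-2\pi n),\qquad\lambda=(N\cos\phi^*/c_k)^{1/2}.
$$
They satisfy
\begin{equation}\label{hyp}
\frac{d\zeta_\pm}{d\hat\tau}=\pm c_k\lambda\zeta_\pm+O(|\zeta|^2)+o(1).
\end{equation}
For a small fixed $d_0$, define the \emph{block} $\mathcal N_n=\{|\zeta_+|\le2d_0,\ |\zeta_-|\le d_0\}$. By \eqref{hyp}, solutions can leave it only through the faces $\zeta_+=\pm2d_0$, and do so transversally. Hence the exit time is continuous, and the exit face is locally constant, as functions of the initial data. On these faces, both $P$ and $\phi-\phi^*-2\pi n$ have the sign of $\zeta_+$. We call $\zeta_+=2d_0\sgn M(T_k)$ the \emph{release face}.

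We first show that a long stay in a block does not generate higher harmonics.

\begin{lemma}\label{harm}
While the solution stays in a block, $\dot G\simeq-\gamma G$.
\end{lemma}
\begin{proof}
By \eqref{hyp}, at $\hat\tau$-distance $L$ from the ends of the stay we have $|\zeta|\le Ce^{-cL}+o(1)$. So, outside $t$-intervals of length $o(1)$, we have $\phi=\phi^*+2\pi n+o(1)$ and $q=o(1)$.

Let $D=D_{[j-1/j]}$, and note that $D\psi=0$. By \eqref{incr} and \eqref{rot},
\begin{align*}
\Delta G&=-\eb\tau_*\Big(\gamma G+\tfrac12\big(\cos\phi\,DN-N\sin\phi\,D\alpha_k\big)+o(1)\Big)\\
&=-\eb\tau_*\Big(\gamma G+\tfrac12D\mathcal S+o(1)\Big),
\end{align*}
where
$$
\mathcal S(z,t):=N\cos\phi^*+M(\alpha_k-\phi^*).
$$
Here we used $N\sin\phi^*=-M$, which also shows that the terms with $D\phi^*$ cancel. The function $\mathcal S$ is smooth, bounded and invariant under $z_j\mapsto e^{ijs}z_j$. Hence $D\mathcal S=-D_{[1/j]}\mathcal S$. On the other hand, \eqref{incr} gives
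$$
\Delta\mathcal S=\frac{\tau_*\mu(h)}rD_{[1/j]}\mathcal S+O(\eb).
$$
Therefore $\eb\tau_*D\mathcal S=-\eta\,\Delta\mathcal S/\mu(h_k)+o(\eb)$. The sum of these terms telescopes and is $o(1)$.
\end{proof}

Let $H=\frac12c_kP^2+N\cos\phi$. Fix $H_0>\sup N+1$ so large that $H\ge H_0$ implies $|P|\ge P_0+1$.

\begin{lemma}\label{inout}
Fix $\Lambda\ge1$ and let $K$ be large.

a) If a solution leaves a block through the release face within $\delta_0/2$ of the time $T_k$, then it reaches $q=\Lambda\sgn M$ after a time $o(1)$.

b) If $q=-\Lambda\sgn M$ within $\delta_0/2$ of the beginning of the hold, then the solution reaches the section $H=H_0$ after a time $o(1)$, and its first crossing is transversal.

c) There is $C_*$ with the following property. Consider a continuous family of solutions as in b), indexed by a compact interval. Suppose that, on the section, $\phi-2\pi n\ge C_*$ at one end of the interval and $\phi-2\pi n\le-C_*$ at the other. Then there is a subinterval on which $|\phi-2\pi n|\le C_*$ on the section, and whose solutions lie in $\mathcal N_n$ after a fixed $\hat\tau$-time. The solutions at its two ends leave $\mathcal N_n$ through opposite faces after a time $o(1)$.
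\end{lemma}
\begin{proof}
In all three cases $M$ is separated from zero. By symmetry we assume $M>0$. The maxima of $\mathcal U$ then decrease from left to right, by $2\pi M$ each.

a) The exit point lies to the right of the saddle and has $P>0$. For small $d_0$, the potential to the right of this point is smaller than at the point itself. So $P\to+\infty$ along the frozen orbit. The solution therefore reaches $P\ge P_0+1$ in bounded $\hat\tau$-time. Iterating Lemma \ref{drift}, we reach $q=\Lambda$ after a further $t$-time $O(\Lambda/r)$.

b) Lemma \ref{drift} applies as long as $H>H_0$, so the section is reached in $t$-time $O(\Lambda/r)$, with $P\le-1$. By \eqref{pend}, $dH/d\hat\tau=c_kMP+o(1)<0$ there.

c) On the section, consider the energy relative to the saddle,
$$
H_{rel}=H_0-M(\phi-2\pi n)-\mathcal U(\phi^*).
$$
By b), it is continuous along the family. For large $C_*$ it exceeds $1$ in modulus at the two ends, with opposite signs. For any $d_1\in(0,1)$ we can thus choose a subinterval on which $|H_{rel}|\le d_1$, with $H_{rel}=\pm d_1$ at its ends. Its points lie at bounded distance to the right of the saddle and move to the left.

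The frozen orbits with $H_{rel}=0$ converge to the saddle. By compactness, they are well inside $\mathcal N_n$ after a fixed $\hat\tau$-time. For small fixed $d_1$, the same is true for all orbits with $|H_{rel}|\le d_1$. The orbit with $H_{rel}=d_1$ keeps $P<0$ in the block and leaves through $\zeta_+=-2d_0$. The orbit with $H_{rel}=-d_1$ stays to the right of the saddle and leaves through $\zeta_+=2d_0$. These exits are transversal and take bounded $\hat\tau$-time, so the true solutions behave in the same way.
\end{proof}

\section{Non-decaying solutions}\label{s5}

\subsection{Proof of Proposition \ref{key}}
Fix moments $t_k$ inside the holds which end at $T_k$. All moments are repeated periodically. We write $k'=3-k$, and $t_{k'}$ denotes the first such moment after $t_k$. Below, $C_1$ and $C_2$ are large constants depending only on $\gamma$ and the cycle. After they are fixed, we choose $\delta\ll\delta_0$, and finally $K$.

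An \emph{arc at level $k$} is a continuous family of solutions, indexed by a compact interval, with the following properties. All its solutions stay in the same block $\mathcal N_n$ from the moment $t_k$ until a moment $T\in[T_k-\delta,T_k+\delta]$, when they leave through the release face. At the two ends of the interval, $T=T_k-\delta$ and $T=T_k+\delta$.

Let $Q=h+R-h^0-R^0$. We prove by induction that in every period there is an arc at level $1$, contained in the previous one, whose solutions satisfy
\begin{equation}\label{ind}
|Q|\le C_1\delta,\qquad G\le\delta,\qquad|\Psi-\bar\Psi|\le\delta/C_2\qquad\text{at }t=t_1 .
\end{equation}
Here $\bar\Psi$ is a number common to the whole arc.

\emph{Step 1. Selecting an arc.} Suppose that a family of solutions has entered one block at level $k$, and that its two ends leave this block through opposite faces before the moment $T_k-\delta$. Start from the end which leaves through the release face, and move along the family. The exit time must reach $T_k+\delta$, since otherwise the exit face would be constant by connectedness. Stop at the first parameter where this happens, and go back to the last parameter with exit time $T_k-\delta$. The interval between them is an arc at level $k$.

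To start the induction, take $t_1\le0$ and $z=(\sqrt{2R^0(t_1)},0,0,\dots)$, with $\psi=0$. Choose $(h,\theta)$ along the segment
$$
\eta^{-1/2}q_1=\lambda(\phi_1-\phi^*)\in[-\tfrac34d_0,\tfrac34d_0].
$$
These states lie in $\mathcal N_0$, and by \eqref{hyp} the two ends leave through opposite faces in time $o(1)$. So we obtain an arc satisfying \eqref{ind} with $\bar\Psi=0$.

\emph{Step 2. The flight.} Consider a solution released from level $k$ at the moment $T$. Let $h_T(t)$ be equal to $h_k$ for $t\le T$, solve $\dot h=-\sigma\gamma h$ until it reaches $h_{k'}$, and equal $h_{k'}$ afterwards. Then $|h_T-h^0|\le C\delta$ on $[t_k,t_{k'}]$.

By Lemma \ref{inout} a), the solution leaves the zone $|q_k|\le\Lambda$ in time $o(1)$. For large $\Lambda$, Lemma \ref{avg} b) shows that $\mathcal F$ and $X$ are arbitrarily small until $|q_{k'}|=\Lambda$. Since $\gamma$ is separated from zero near the flight, $h$ moves towards $h_{k'}$ at each step. Then Lemma \ref{inout} b) brings the solution to the section at level $k'$. As $\Lambda$ is arbitrary,
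\begin{equation}\label{track}
h=h_T+o(1),\qquad\dot G\simeq-\gamma G
\end{equation}
up to this section. If the solution then enters a block in bounded $\hat\tau$-time, Lemma \ref{harm} shows that \eqref{track} persists while it stays there.

By \eqref{balance},
$$
\dot Q\simeq-\gamma Q-(\sigma-1)\gamma(h-h^0).
$$
Thus, for solutions following this pattern, the left-hand side of \eqref{tube} is at most $C(1+C_1)\delta<\delta_0/2$ until the next release from level $1$. By continuity, this justifies the use of \eqref{tube} here and in Step 1. At the moment $t_1+\Pi$,
$$
|Q|\le e^{-\Pi\<\gamma\>}C_1\delta+C\delta+o(1),\qquad G\le e^{-\Pi\<\gamma\>}\delta+o(1),
$$
where $C$ does not depend on $C_1$. Since $\<\gamma\>>0$, the first two inequalities in \eqref{ind} are reproduced if $C_1$ is large.

\emph{Step 3. The next capture.} Consider an arc at level $k$ on which $\tilde\Psi:=\Psi(t_k)-\bar\Psi$ satisfies $|\tilde\Psi|\le2\delta/C_2$. The definition of the phases gives
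$$
\frac{\hat\omega_{k'}\phi_{k'}-\hat\omega_k\phi_k}{2K}=(\hat\omega_k-\hat\omega_{k'})(t+\Psi)+O(1/K).
$$
At the moment $t_k$, the phase $\phi_k$ is the same for the whole arc up to $O(1)$. Integrating \eqref{phase} and using \eqref{track}, we find that, on the section at level $k'$,
\begin{equation}\label{arr}
\frac{\hat\omega_{k'}}{2K}\phi_{k'}=c_*+(\omega_k-\omega_{k'})\tilde\Psi+I_1(T)+o(1).
\end{equation}
Here $c_*$ is common to the arc, and we use the integrals
$$
I_1(T)=\int_{t_k}^{t_{k'}}\big(\omega(h_T)-\omega_{k'}\big)\,dt,\qquad I_2(T)=\int_{t_k}^{t_{k'}}\mu(h_T)\,dt .
$$
Both are smooth near $T_k$. During the flight, $\partial_Th_T=\sigma\gamma(T)h_T$. Hence, by \eqref{osc},
\begin{equation}\label{der}
\partial_TI_1(T_k)=\sigma\varkappa\gamma(T_k)\int_{T_k}^{T_k'}\omega(h^0)\,dt\ne0,\qquad\partial_TI_2(T_k)=2c_p\bar\omega_k\,\partial_TI_1(T_k).
\end{equation}

Choose the integer $n'$ so that $\pi n'\hat\omega_{k'}/K=c_*+I_1(T_k)+O(1/K)$. If $C_2$ is large, \eqref{arr} and \eqref{der} show that $\phi_{k'}-2\pi n'$ has opposite signs at the two ends of the arc, with modulus at least $c\delta K$. So Lemma \ref{inout} c) and Step 1 give an arc at level $k'$, contained in the given one. On the new arc, $\phi_{k'}-2\pi n'$ is bounded on the section. Therefore
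\begin{equation}\label{match}
I_1(T)-I_1(T_k)=(\omega_{k'}-\omega_k)\tilde\Psi+o(1).
\end{equation}

\emph{Step 4. The phase of the wave.} It remains to check that the spread of $\Psi$ does not accumulate over infinitely many periods. At the moment $t_{k'}$, replace $\bar\Psi$ by $\bar\Psi+r^{-2}I_2(T_k)$. By \eqref{Psi}, \eqref{der} and \eqref{match}, the deviation $\tilde\Psi$ changes by
$$
r^{-2}\big(I_2(T)-I_2(T_k)+o(1)\big)=r^{-2}\big(2c_p\bar\omega_k(\omega_{k'}-\omega_k)\tilde\Psi+O(\delta^2)+o(1)\big).
$$
In particular, Step 3 applies again at level $2$. After both flights, $\tilde\Psi$ is replaced by
$$
(1-\bar c\,r^{-2})\tilde\Psi+r^{-2}\big(O(\delta^2)+o(1)\big),\qquad\bar c=2c_p(\bar\omega_2-\bar\omega_1)(\omega_2-\omega_1).
$$
By (C3), $\bar c>0$. So the last inequality in \eqref{ind} is reproduced if $\delta$ is small and then $K$ is large. All error terms are uniform in time, so one choice of $K$ serves for all periods. This completes the induction.

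The parameter intervals of the arcs are compact and nested. A point of their intersection gives a solution which satisfies \eqref{tube}, and hence \eqref{region}, for all $t\ge0$. \qed

\subsection{Proof of Theorem \ref{main}}
Take $h_2,\mathcal J$ from Lemma \ref{cycle}, then $\rho$ from Lemma \ref{drift}, and then $\gamma$ from Lemma \ref{cycle}. For a rapidly growing sequence $K_n$, let $A_n,\eb_n,\eta_n,W_n$ be the corresponding objects from Section \ref{s3}, and put
$$
f_0(u):=\sum_{n\ge1}A_n^{p+1}W_n'(u/A_n).
$$
The $n$th term is supported where $|u|$ is comparable with $A_n$, and its derivative is $O(\eta_nA_n^p)$. The supports are disjoint. So $f_0$ is smooth and odd, and $|f_0'(u)|\le C|u|^{p_0}$ with $p_0=p-\frac{p\beta}{2+2\beta}$. If $K_1$ is large, $f=u|u|^p+f_0$ is increasing.

Substitute $u=A_nv(t/\eb_n,K_nx_1)$ into \eqref{wave} with $g=0$. The terms of $f_0$ with indices less than $n$ give a smooth function $\tilde f$ with
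$$
|\tilde f|\le C(A_{n-1}/A_n)^{p+1}\le\eb_n^2 .
$$
The last inequality holds for large $K_n$, because $A_n^{-p-1}=\eb_n^{2+2/p}$. In the region \eqref{region}, $|v|$ is bounded by a fixed constant. Hence the terms with indices greater than $n$ vanish on such solutions, provided that $K_{n+1}$ is large.

Proposition \ref{key} now gives solutions $u_n$ of \eqref{wave} which are $2\pi/K_n$-periodic in $x_1$. Their mean energy density is $A_n^{p+2}(h+R+o(1))$, and by \eqref{region} it stays comparable with $A_n^{p+2}$ for all $t\ge0$.

So far only the ratio of $\<\gamma_+\>$ and $\<\gamma_-\>$ is prescribed. The substitution $u\mapsto\lambda^{2/p}u(\lambda t,\lambda x)$ replaces $\gamma$ by $\lambda\gamma(\lambda t)$ and preserves the stated properties of $f$. Choose $\lambda$ so that the means become $a$ and $b$, and choose the $K_n$ so that $\lambda K_n\in\mathbb N$. The rescaled solutions are defined on $\T^3$ and satisfy \eqref{nodecay}.

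Finally, the functions $W_n$ depend on $\gamma$ only through $h_2$. By the last assertion of Lemma \ref{cycle}, the same $f$ gives the solutions $u_n$, for all large $n$, for every smooth dissipation rate of the same period close to $\gamma$. \qed

\subsection{Proof of Corollary \ref{crit}}
Proposition \ref{diss} shows that 1) implies 2) and 3). Let $a<\sigma b$, and take $\gamma$, $f$, $u_n$ from Theorem \ref{main}. Then 2) fails.

Assume that 3) holds with constants $C,\alpha$. Fix $t>0$, put $L=2t+2$, and let $\Omega$ be the ball $\{|x|<L+1\}$. Multiply the initial data of $u_n$ by a cut-off function from $C_0^\infty(\Omega)$ which equals one for $|x|\le L$ and has gradient at most $2$. Let $U_n$ be the corresponding solution of the Dirichlet problem with $g=0$.

By the finite speed of propagation, $U_n(t)=u_n(t)$ for $|x|\le L/2$, together with the time derivatives. The spatial period of $u_n$ tends to zero. Hence, for large $n$,
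$$
\E_{U_n}(0)\le C'L^3E_n,\qquad\E_{U_n}(t)\ge c'L^3E_n,
$$
where $c',C'>0$ are independent of $t$ and $n$. Letting $n\to\infty$ in 3), we obtain $c'\le CC'e^{-\alpha t}$. This is false for large $t$, so 3) fails as well. \qed

\end{document}
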